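# The tip of SLE for all κ: exact law, sharp range of reversibility, and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan proved for κ<4 that whole-plane SLE$_\kappa(\kappa+2)$ stopped at a fixed capacity time is reversible, and deduced an ergodic theorem for the tip of SLE. For every κ>0, we show that this stopped curve is a whole-plane SLE$_\kappa(\kappa+2)$ between its endpoints, weighted by an explicit symmetric function of its range. It is reversible exactly when κ≤8, and its range is symmetric for every κ. We also prove ergodicity of the tip for every κ>0. For κ≤8 we obtain the explicit limit law, a central limit theorem and a law of the iterated logarithm.

## 1. Introduction

### 1.1 Notation

Curves lie in the Riemann sphere and are taken modulo increasing reparametrization, with the uniform spherical metric. We write $K(\sigma)$ for the range of a curve $\sigma$ and $\overleftarrow\sigma$ for its reversal. We write $\operatorname{cap}\sigma$ for the logarithmic capacity of its range, normalized so that a disc of radius $r$ has capacity $r$. The *shape* of a curve from $a$ to $b$, where $a\ne b$ are in $\mathbb C$, is
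$$\operatorname{sh}\sigma=(\sigma-a)/(b-a).$$
We denote by $\sigma^{(r)}$ the shortest terminal segment of $\sigma$ with capacity $e^{-r}$.

For $x\notin K(\sigma)$, map $\mathbb D$ conformally onto the component of $\hat{\mathbb C}\setminus K(\sigma)$ containing $x$, sending $0$ to $x$. This map extends continuously to $\mathbb T=\partial\mathbb D$. Suppose the terminal point of $\sigma$ has exactly one preimage and the initial point has at least one. The *left side* is the shortest counterclockwise arc from a preimage of the initial point to the preimage of the terminal point. Its length divided by $2\pi$ is its harmonic measure, denoted $\omega_x(\sigma)$. Write $\omega=\omega_\infty$.

Call $\sigma$ *exposed to $x$* if both endpoints have exactly one preimage. Put
$$S_x(\sigma)=\sin(\pi\omega_x(\sigma))\ \text{ if $\sigma$ is exposed to $x$},\qquad S_x(\sigma)=0\ \text{ otherwise}.$$
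This depends only on the range and the unordered pair of endpoints. A product containing a factor $S_x=0$ is taken to be zero.

Let $Q^\rho_{a\to b}$ be the law of whole-plane SLE$_\kappa(\rho)$ from $a$ to $b$, and let $Q_{a\to b}=Q^{\kappa+2}_{a\to b}$. *Stopped SLE$_\kappa(\rho)$* means the curve $\gamma=\gamma[-\infty,0]$ obtained by stopping a sample of $Q^\rho_{0\to\infty}$ when its capacity reaches $1$. Set
$$p=8/\kappa,\qquad I=\int_0^\pi\sin^p x\,dx,\qquad m(x)=\frac{\sin^{p+2}x}{\int_0^\pi\sin^{p+2}y\,dy}.$$

### 1.2 Previous results

For $\kappa\in(0,4)$, Zhan [Z1] proved the following.

- Stopped SLE$_\kappa(\kappa+2)$ is *reversible*: $\overleftarrow\gamma-\gamma(0)$ has the law of $\gamma$.
- Chordal SLE stopped at a fixed capacity time, and then reversed, is a conformal image of an initial segment of whole-plane SLE$_\kappa(\kappa+2)$. For radial SLE this holds up to absolute continuity.
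- For such a stopped chordal or radial curve $\beta$, the empirical distribution of $\pi\omega(\beta^{(r)})$ converges almost surely to $m(x)\,dx$.

The proof combines conformal removability with the symmetry of the backward SLE welding, proved for κ≤4 by Rohde and Zhan [RZ]. Kavvadias, Miller and Schoug [KMS1] have since proved removability at κ=4, so I regard that case as known. They also proved removability for some κ∈(4,8) [KMS2], but [RZ] does not cover those values. For κ≥8 the range has interior and is not removable. I know of no previous extension of Zhan's reversibility or harmonic measure theorems to κ>4.

Two other developments are used here. Duplantier, Miller and Sheffield [DMS] and Zhan [Z2] related the chordal tip to SLE$_\kappa(-8)$ for all κ. Miller and Sheffield [MS4] proved reversibility of *unstopped* whole-plane SLE$_\kappa(\rho)$ for κ≤8, and showed that it fails for κ>8 and ρ>κ/2−4. By contrast, the unstopped curve with ρ=0 is reversible for κ>8, as shown by Ang and Yu [AY].

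### 1.3 New results

**Theorem 1 (exact law).** For every κ>0, the law $\nu_\kappa$ of the shape of stopped SLE$_\kappa(\kappa+2)$ is
$$\nu_\kappa(d\sigma)=\frac{16\pi}{I}\,(\operatorname{cap}\sigma)^2\,S_\infty(\sigma)^{4+8/\kappa}\;Q_{0\to1}(d\sigma).$$

**Theorem 2 (sharp reversibility).** Let κ>0 and ρ≥κ/2−2. Let $\gamma$ be stopped SLE$_\kappa(\rho)$, with range $K$.

(a) The curve $\gamma$ is reversible if and only if ρ=κ+2 and κ≤8.

(b) If ρ=κ+2, then $(K-\gamma(0),-\gamma(0))$ has the law of $(K,\gamma(0))$, for every κ>0.

(c) If ρ=κ+2 and κ≥8, then $K$ is a closed Jordan domain. Given $(K,\gamma(0))$, the curve $\overleftarrow\gamma$ is an ordinary chordal SLE$_\kappa$ in $K$ from $\gamma(0)$ to $0$.

Write $\sigma\simeq\sigma'$ if some conformal map, defined near the terminal point of $\sigma$, takes a nontrivial terminal segment of $\sigma$ onto a terminal segment of $\sigma'$.

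In the next two theorems, $\beta$ is any one of the following:

- chordal SLE$_\kappa$ in $\mathbb H$, stopped at a fixed capacity time $t_0>0$;
- radial SLE$_\kappa$ in $\mathbb D$, stopped at a fixed capacity time $t_0>0$;
- stopped SLE$_\kappa(\rho)$ with ρ≥κ/2−2.

**Theorem 3 (the tip).** For every κ>0, one can couple $\beta$ with $\eta\sim Q_{\infty\to0}$ so that $\beta\simeq\eta$ almost surely.

**Theorem 4 (ergodicity and fluctuations).** Let κ>0, and let $\Pi_\kappa$ be the law of $\operatorname{sh}\eta^{(0)}$ for $\eta\sim Q_{\infty\to0}$. Almost surely, $\operatorname{sh}\beta^{(r)}$ and $\omega(\beta^{(r)})$ are defined for all $r$ beyond some finite $r_0$.

(a) Almost surely, as $L\to\infty$, the measures
$$\frac1L\int_{r_0}^L\delta_{(\operatorname{sh}\beta^{(r)},\,\omega(\beta^{(r)}))}\,dr$$
converge weakly to the law of $(\sigma,\omega(\sigma))$ with $\sigma\sim\Pi_\kappa$.

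(b) If κ≤8, then $\Pi_\kappa=\nu_\kappa$, and $\pi\omega$ has density $m$ under this law.

(c) Let κ≤8, and let $f\not\equiv0$ be Lipschitz on $[0,\pi]$ with $\int fm=0$. Put
$$X_L=\int_{r_0}^Lf(\pi\omega(\beta^{(r)}))\,dr,\qquad v_f=\frac{16}\kappa\int_0^\pi\frac1{m(x)}\Big(\int_0^xfm\Big)^2dx.$$
Then $X_L/\sqrt L$ converges in law to $N(0,v_f)$, and almost surely
$$\limsup_{L\to\infty}\frac{X_L}{\sqrt{2L\log\log L}}=\sqrt{v_f}.$$

To my knowledge, Theorems 1 and 4(c) are new even for κ<4. For κ>8, I do not obtain a closed formula for the limiting law of $\omega$.

The proof of Theorem 1 stops the curve at a Lebesgue-typical capacity time, an idea used in [Z2] and [AY], and then moves the target of the curve to its tip. Removability is not used.

## 2. Known facts

Let ρ≥κ/2−2. Radial SLE$_\kappa(\rho)$ has driving point $e^{i\lambda}$ and force point $e^{iq}$. With $\theta=(\lambda-q)/2\in(0,\pi)$, they satisfy
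$$d\lambda=\sqrt\kappa\,dB+\tfrac\rho2\cot\theta\,ds,\qquad dq=-\cot\theta\,ds,\qquad d\theta=\tfrac{\sqrt\kappa}2\,dB+\tfrac{\rho+2}4\cot\theta\,ds.\tag{1}$$
The whole-plane process is driven by the stationary solution, with $e^{i\lambda_0}$ uniform and independent of $\theta$. Thus $\theta$ determines the curve up to rotation.

For a whole-plane curve $\eta$ from $\infty$ to $0$, let $D_s$ be the component of the complement of $\eta[-\infty,s]$ containing $0$. Let $\psi_s:D_s\to\mathbb D$ be conformal with $\psi_s(0)=0$ and $\psi_s'(0)=e^s$. Given the past at time $s$, the rest of $\eta$ is radial SLE$_\kappa(\rho)$ in $D_s$. The law of $\eta$ is invariant under dilations, rotations and complex conjugation. The curve $1/\eta[-\infty,0]$ is stopped SLE$_\kappa(\rho)$.

**(A) The angle process** [Z1, Appendix B]. The diffusion $\theta$ never hits $\{0,\pi\}$. Its invariant density is proportional to $\sin^{(2\rho+4)/\kappa}$, and equals $m$ when ρ=κ+2. The stationary process is reversible and mixing. The transition probabilities converge to equilibrium in total variation, uniformly in the starting point.

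**(B) Continuity** [MS4, §2.1 and Theorem 1.12]. Radial and whole-plane SLE$_\kappa(\rho)$ are generated by curves, continuous up to and including their endpoints.

**(C) Change of coordinates** [SW]. Let $P$ be the law of chordal SLE$_\kappa$ in $\mathbb H$, with driving function $W$ and Loewner maps $g_t:H_t\to\mathbb H$. Let $P_z$ be the law of radial SLE$_\kappa(\kappa+2)$ in $\mathbb H$ from $0$ to $z$, with force point $\infty$. Then $P_z$ is chordal SLE$_\kappa(-8)$ with interior force point $z$.

More precisely, before the swallowing time $T_z$ put
$$Y_t=\operatorname{Im}g_t(z),\qquad \alpha_t=\arg(g_t(z)-W_t),\qquad M_t(z)=|g_t'(z)|^2\sin^p\alpha_t,$$
and let $G(z)=M_0(z)$. For each stopping time $T$,
$$dP_z=\frac{M_T(z)}{G(z)}\,dP\quad\text{on }\mathcal F_T\cap\{T<T_z\}.\tag{2}$$
The conformal radius of $H_t$ at $z$ is $R_t=2Y_t/|g_t'(z)|$, and radial time is $\tau=\log(R_0/R_t)$. The Loewner equation gives
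$$\frac{d\tau}{dt}=\frac{4\sin^4\alpha_t}{Y_t^2},\qquad \frac{d\log Y_t}{d\tau}=-\frac1{2\sin^2\alpha_t}.\tag{3}$$

**(D) Reversal of complete curves.**

1. If κ≤4 and ρ>−2, or if 4<κ≤8 and ρ≥κ/2−4, the reversal of $Q^\rho_{a\to b}$ is $Q^\rho_{b\to a}$ [MS4, Theorem 1.20].
2. For κ<4 and $\rho_1,\rho_2>-2$, the reversal of chordal SLE$_\kappa(\rho_1;\rho_2)$, with force points adjacent to the start, is again such a process. Each weight stays attached to the same boundary arc [MS2, Theorem 1.1].
3. For κ≥8, the reversal of chordal SLE$_\kappa$ is SLE$_\kappa(\kappa/2-4;\kappa/2-4)$. This differs from SLE$_\kappa$ when κ>8 [MS4, §1.2.4].

**(E) Duality** [MS4, Theorems 1.4, 1.6, 1.11, 1.15 and Proposition 3.28]. Let κ≥8 and ρ≥κ/2−2. The range of $\eta\sim Q^\rho_{\infty\to0}$ is a closed Jordan domain in the sphere, bounded by two arcs $\eta_L,\eta_R$ from $0$ to $\infty$. Given its range, $\eta$ is chordal SLE$_\kappa(\kappa/2-4;\kappa/2-4)$ in it.

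Let $\hat\kappa=16/\kappa$. The case ρ=κ+2 corresponds to the singularity parameter $\alpha=\sqrt{\hat\kappa}$ of [MS4]. In that case $\eta_L$ is whole-plane SLE$_{\hat\kappa}(\hat\kappa+2)$. Given $\eta_L$, the arc $\eta_R$ is chordal SLE$_{\hat\kappa}$ in its complement, with weight $-\hat\kappa/2$ on the side facing the range and weight $3\hat\kappa/2$ on the other side.

## 3. Proof of Theorem 1

### 3.1 Chordal SLE at a typical time

Up to the value of the constant, the following identity is due to Zhan [Z2]. We give a short proof that also yields the constant. Throughout, $dz$ denotes area measure.

**Lemma 5.** If $\beta\sim P$, then, as measures on curves,
$$\int_{\mathbb H}G(z)P_z\,dz=2I\int_0^\infty P(\beta[0,t]\in\cdot)\,dt.$$

*Proof.* Fix $y>0$. For $\operatorname{Im}z>y$, let $T_y(z)$ be the time at which $Y_t=y$, or $\infty$ if there is no such time. By (3), $P_z$-almost surely $T_y(z)<T_z$, and $T_y(z)\uparrow T_z$ as $y\downarrow0$.

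Since $Y_t$ is strictly decreasing, the map $(t,x)\mapsto z=g_t^{-1}(x+iy)$ is a $C^1$ bijection from $(0,\infty)\times\mathbb R$ onto $\{z:\operatorname{Im}z>y,\ T_y(z)<\infty\}$. Its Jacobian follows from $\partial_tg_t^{-1}(w)=-2(g_t^{-1})'(w)/(w-W_t)$:
$$|g_t'(z)|^2dz=\frac{2y}{|x+iy-W_t|^2}\,dx\,dt=2\,d\alpha\,dt,\qquad\alpha=\arg(x+iy-W_t).$$

Let $F$ be a bounded continuous function of curves that vanishes on curves leaving some fixed disc, and let $\chi\in C_c(\mathbb C)$. By (2) and Fubini's theorem,
$$\int_{\operatorname{Im}z>y}G(z)\chi(z)\,E_z\big[F(\beta[0,T_y(z)])\big]\,dz$$
equals
$$2E\int_0^\infty F(\beta[0,t])\int_0^\pi\chi\big(g_t^{-1}(W_t+y\cot\alpha+iy)\big)\sin^p\alpha\,d\alpha\,dt.$$
Only a bounded deterministic interval of $t$ contributes. Let $y\downarrow0$, using (B) in the first expression and the continuity of $g_t^{-1}$ in the second. Dominated convergence gives
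$$\int_{\mathbb H} G(z)\chi(z)E_z[F]\,dz=2I\,E\int_0^\infty F(\beta[0,t])\chi(\beta(t))\,dt.$$
Both measures are carried by bounded curves, so they agree. ∎

### 3.2 The endpoints

**Lemma 6.** (a) Let $\beta\sim P$ and fix $t>0$. Almost surely, $\beta(t)\in H_r$ for all $r<t$, and $W_t$ is the only preimage of $\beta(t)$ under $g_t^{-1}$.

(b) Let $\eta\sim Q^\rho_{\infty\to0}$, with ρ≥κ/2−2. Almost surely, for all $s\in\mathbb R$, we have $\eta(s)\notin\{0,\infty\}$, and $e^{iq_s}$ is the only preimage of $\infty$ under $\psi_s^{-1}$.

*Proof.* (a) Lemma 5 gives $P(\beta(t)\in\mathbb H)=1$ for almost every $t$, hence for every $t$ by scaling. The Markov property at rational times gives the first assertion.

If $x\ne W_t$ is real, the Loewner flow run backward from $x$ at time $t$ stays real for a short while. Hence $g_t^{-1}(x)\in\partial H_r$ for some $r<t$, so $g_t^{-1}(x)\ne\beta(t)$.

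(b) Since $0\in D_s$, we have $\eta(s)\neq 0$. The random set $\{s\in\mathbb R:\eta(s)=\infty\}$ is stationary, and it is bounded above by (B). It is therefore empty.

For all $r<s$ we have $\psi_s^{-1}(e^{iq_s})=\psi_r^{-1}(e^{iq_r})\in\partial D_r$. Letting $r\to-\infty$ shows that this point is $\infty$.

Conversely, suppose $\psi_s^{-1}(\zeta)=\infty$, and fix $s_1<s$. Choose a small neighborhood $U$ of $\zeta$ in $\overline{\mathbb D}$ whose image avoids the compact set $\eta[s_1,s]\subset\mathbb C$. Then $\psi_s^{-1}(U\cap\mathbb T)\subset\eta[-\infty,s_1]$.

For $r\in[s_1,s]$, the map $h_r=\psi_r\circ\psi_s^{-1}$ therefore has boundary modulus $1$ on $U\cap\mathbb T$. By reflection, these maps extend to a common neighborhood of $\zeta$. Koebe's bound $|h_r(w)|\ge e^{r-s}|w|/4$ shows that the extensions are uniformly bounded. By Vitali's theorem they are jointly continuous in $(r,w)$.

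Since $\psi_r^{-1}(h_r(\zeta))=\infty\ne\eta(r)$, we have $h_r(\zeta)\ne e^{i\lambda_r}$. Passing to the boundary in the Loewner equation gives $h_r(\zeta)=e^{i\tilde q_r}$, where
$$\tilde q_r\in(\lambda_r-2\pi,\lambda_r),\qquad \partial_r\tilde q_r=-\cot\frac{\lambda_r-\tilde q_r}2.$$
The function $q$ satisfies the same two conditions. The derivative of the right side with respect to $\tilde q_r$ is at most $-1/2$. Hence $|\tilde q_s-q_s|\le2\pi e^{-(s-s_1)/2}$. Letting $s_1\to-\infty$ gives $\zeta=e^{iq_s}$. ∎

### 3.3 Changing the target

For the rest of this section, $\eta\sim Q_{\infty\to0}$. Let $\varphi_s:D_s\to\mathbb H$ send the tip to $0$ and the force point to $\infty$. For $z\in D_s$, let $P_z^s$ be the image of $P_{\varphi_s(z)}$ under $\varphi_s^{-1}$, and put
$$N_s(z)=\frac{|\varphi_s'(z)|^2G(\varphi_s(z))}{|\varphi_s'(0)|^2G(\varphi_s(0))}.$$
Neither object depends on the normalization of $\varphi_s$. We write $\oplus$ for concatenation of curves.

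**Lemma 7.** If $e^s|z|\le1/100$, then for every measurable $F\ge0$,
$$Q_{\infty\to z}[F]=E\Big[N_s(z)\int F(\eta[-\infty,s]\oplus\sigma)\,P_z^s(d\sigma)\Big].$$

*Proof.* Call the measure on the right $\tilde Q_s$. All error bounds below are deterministic, for fixed $z$.

By Koebe's theorem, $D_s$ contains $B(0,e^{-s}/4)$. Apply the distortion theorem to $\varphi_s$ on this disc, and Harnack's inequality to both $\arg\varphi_s$ and $\pi-\arg\varphi_s$. This gives
$$N_s(z)=1+O(e^s).\tag{4}$$

*Step 1: $\tilde Q_s$ does not depend on $s$.* Take admissible times $s<s'$ and condition on the past at $s$. Put $a=\varphi_s(0)$ and $b=\varphi_s(z)$. Let $T$ be the chordal time at which the radial time seen from $a$ reaches $s'-s$.

Until that time the curve avoids $\varphi_s(B(0,e^{-s'}/4))$, a connected open set containing $a$ and $b$. Thus $T<T_a\wedge T_b$ almost surely under both $P_a$ and $P_b$. We may take $\varphi_{s'}=(g_T-W_T)\circ\varphi_s$, so (2) gives
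$$\frac{dP_b}{dP_a}\Big|_{\mathcal F_T}=\frac{M_T(b)\,G(a)}{M_T(a)\,G(b)}=\frac{N_{s'}(z)}{N_s(z)}.$$
The strong Markov property of $P_b$ now yields $\tilde Q_s=\tilde Q_{s'}$. By (4), the common measure $\tilde Q$ has mass $1$.

*Step 2: identification of $\tilde Q$.* Parametrize a sample of $\tilde Q$ by minus the logarithm of the conformal radius at $z$. Let $(\tilde\lambda,\tilde\theta)$ be its Loewner data, normalized at $z$. Let $\tilde s$ be the time in this parametrization corresponding to $s$.

The distortion theorem gives $\psi_s(z)=O(e^s)$ and $\psi_s'(z)/\psi_s'(0)=1+O(e^s)$. Therefore
$$|\tilde s-s|+|e^{i\tilde\lambda_{\tilde s}}-e^{i\lambda_s}|+|\tilde\theta_{\tilde s}-\theta_s|=O(e^s).\tag{5}$$

After time $\tilde s$, the pair $(\tilde\lambda,\tilde\theta)$ solves (1) with ρ=κ+2 and a Brownian motion independent of the past. Use the same Brownian motion to run a solution $(\lambda^*_u,\theta^*_u)_{u\ge0}$ started from $(\lambda_s,\theta_s)$. By (4), the law of $(e^{i\lambda^*},\theta^*)$ is within total variation distance $O(e^s)$ of the stationary law.

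Since $\cot$ is decreasing, $|\tilde\theta_{\tilde s+u}-\theta_u^*|$ is nonincreasing in $u$. Moreover, (1) shows that
$$\tilde\lambda_{\tilde s+u}-\lambda_u^*-\frac{2\rho}{\rho+2}\big(\tilde\theta_{\tilde s+u}-\theta_u^*\big)$$
is constant. By (5), the two solutions therefore stay within $O(e^s)$ of each other for all $u\ge0$, with $\lambda$ taken modulo $2\pi$.

On any fixed compact time interval, $(e^{i\tilde\lambda_t},\tilde\theta_t)$ thus differs from $(e^{i\lambda^*_{t-s}},\theta^*_{t-s})$ by a uniform error $O(e^s)$ and a time shift $O(e^s)$. Letting $s\to-\infty$ shows that $(e^{i\tilde\lambda},\tilde\theta)$ has the stationary law. A whole-plane Loewner chain is determined by its driving function, so $\tilde Q=Q_{\infty\to z}$. ∎

### 3.4 Conclusion of the proof

For a curve $\sigma$ starting at $\infty$, put
$$w(\sigma)=S_0(\sigma)^{p+4}\operatorname{cr}(\sigma)^{-2},$$
where $\operatorname{cr}(\sigma)$ is the conformal radius at $0$ of the complementary component containing $0$.

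Condition on the past of $\eta$ at time $s$, and put $a=\varphi_s(0)$. Let $\beta\sim P$ be independent, and set
$$\sigma_t=\eta[-\infty,s]\oplus\varphi_s^{-1}(\beta[0,t]).$$
Take $\alpha_t$ and $R_t$ at the point $a$. We claim that, for each $t>0$, almost surely
$$w(\sigma_t)=|\varphi_s'(0)|^2\,\mathbf 1_{\{a\in H_t\}}\,R_t^{-2}\sin^{p+4}\alpha_t.\tag{6}$$

If $a\in H_t$, the complementary component of $\sigma_t$ containing $0$ is uniformized by $\varphi_s^{-1}\circ g_t^{-1}$. By Lemma 6, the endpoints of $\sigma_t$ have the unique preimages $\infty$ and $W_t$. Hence $S_0(\sigma_t)=\sin\alpha_t$ and $\operatorname{cr}(\sigma_t)=R_t/|\varphi_s'(0)|$.

If $a\notin H_t$, then either $0$ lies on $\sigma_t$, or its component has bounded image under $\varphi_s$. In the latter case, Lemma 6(b) shows that $\infty$ is not on the boundary of that component. In both cases $S_0(\sigma_t)=0$. This proves (6).

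By (3), $M_t(a)\,d\tau/dt=16R_t^{-2}\sin^{p+4}\alpha_t$. Using (2), then (6), and then Lemma 5 with the change of variables $\varphi_s$, we obtain for $F\ge0$
$$\begin{aligned}
E\Big[\int_s^\infty F(\eta[-\infty,\tau])\,d\tau\,\Big|\,\eta[-\infty,s]\Big]
&=\frac{16}{|\varphi_s'(0)|^2G(a)}\int_0^\infty P\big[(Fw)(\sigma_t)\big]\,dt\\
&=\frac8I\int_{D_s}N_s(z)\int(Fw)(\eta[-\infty,s]\oplus\sigma)\,P_z^s(d\sigma)\,dz.
\end{aligned}\tag{7}$$

Suppose first that $F$ vanishes unless the terminal point lies in a fixed bounded set. For all sufficiently negative $s$, Lemma 7 applies to every $z$ in this set. Take expectations and let $s\to-\infty$. This gives
$$\int_{\mathbb R}E\big[F(\eta[-\infty,\tau])\big]\,d\tau=\frac8I\int_{\mathbb C}Q_{\infty\to z}[Fw]\,dz.\tag{8}$$

For a curve $\sigma$ with terminal point $z$, choose
$$F(\sigma)=\Phi(z/\sigma)\,\mathbf 1_{\{1\le|z|\le e\}},\qquad\Phi\ge0.$$
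Since $\eta[-\infty,\tau]$ has the law of $e^{-\tau}\eta[-\infty,0]$, the left side of (8) equals $\nu_\kappa[\Phi]$.

Under $Q_{\infty\to z}$, the curve $z/\sigma$ has law $Q_{0\to1}$. Also $S_\infty(z/\sigma)=S_0(\sigma)$ and $\operatorname{cap}(z/\sigma)=|z|/\operatorname{cr}(\sigma)$. The right side of (8) therefore equals
$$\frac8I\Big(\int_{1\le|z|\le e}\frac{dz}{|z|^2}\Big)\,Q_{0\to1}\big[\Phi\operatorname{cap}^2S_\infty^{p+4}\big].$$
The integral is $2\pi$. This proves Theorem 1. ∎

We record a by-product. The right side of (7) is carried by curves that are exposed to $0$ and end in $D_s$. By stationarity and the monotonicity of $D_s$, for each fixed $\tau$, almost surely
$$\eta[-\infty,\tau]\text{ is exposed to }0,\qquad\text{and}\qquad\eta(\tau)\in D_s\ \text{ for all }s<\tau.\tag{9}$$
The preimages of the two endpoints under $\psi_\tau^{-1}$ are then $e^{iq_\tau}$ and $e^{i\lambda_\tau}$.

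## 4. Theorem 2 when ρ=κ+2

Let $\sigma=\operatorname{sh}\gamma$. Since $\operatorname{cap}\gamma=1$ and the law of $\gamma$ is rotation invariant, there is a uniform $U\in\mathbb T$, independent of $\sigma$, such that
$$\gamma=\frac{U\sigma}{\operatorname{cap}\sigma},\qquad \overleftarrow\gamma-\gamma(0)=\frac{-U\,(1-\overleftarrow\sigma)}{\operatorname{cap}\sigma}.\tag{10}$$
The density in Theorem 1 depends only on $K(\sigma)$, and it is unchanged when $K(\sigma)$ is replaced by $1-K(\sigma)$.

**The case κ≤8.** By (D1), the measure $Q_{0\to1}$ is invariant under $\sigma\mapsto1-\overleftarrow\sigma$. The same is therefore true of $\nu_\kappa$. By (10), $\gamma$ is reversible. This also gives (b).

**The case κ≥8.** Consider the pair $(\eta_L,\eta_R)$ in (E). Apply (D1) to $\eta_L$, and (D2) to the conditional law of $\eta_R$. The law of the pair is then invariant under time reversal followed by $z\mapsto1/\bar z$; this map preserves the angular order of the two arcs. Hence the law of $K(\eta)$ is invariant under $z\mapsto1/\bar z$. It is also invariant under conjugation, and therefore under $z\mapsto1/z$.

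The map $z\mapsto1/(1+z)$ takes $Q_{\infty\to0}$ to $Q_{0\to1}$, and it conjugates $z\mapsto1/z$ to $z\mapsto1-z$. Thus $K(\sigma)$ and $1-K(\sigma)$ have the same law under $Q_{0\to1}$, and hence under $\nu_\kappa$. With (10), this proves (b).

Weighting by a function of the range does not change the conditional law of a curve given its range. So (E) and (D3) give (c). They also show that, given its range and endpoints, $\gamma$ itself is SLE$_\kappa(\kappa/2-4;\kappa/2-4)$. For κ>8 these two conditional laws differ, so $\gamma$ is not reversible. ∎

The other values of ρ are excluded in Section 7.

## 5. Proof of Theorem 3

Call a σ-finite measure $\mu$ on curves *good* if, for every probability measure $\mu'\ll\mu$, a sample $\sigma\sim\mu'$ can be coupled with $\eta\sim Q_{\infty\to0}$ so that $\sigma\simeq\eta$ almost surely.

Goodness passes to absolutely continuous measures. It passes to countable sums by mixing couplings. Finally, if $\sigma\simeq\sigma'$ almost surely and the law of $\sigma'$ is good, then so is the law of $\sigma$: reweight the joint law and glue the two couplings along $\sigma'$.

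**Step 1: $Q_{\infty\to0}$ and $\int G(z)P_z\,dz$ are good.** Under either measure, the angle process $(\theta_u)_{u\ge0}$ seen from the terminal point is the diffusion (1) with ρ=κ+2, with some initial measure.

By the uniform convergence in (A), the probability of a tail event of $\theta$ depends neither on the starting point nor on any finite part of the past. By Lévy's zero–one law it is $0$ or $1$. So, under any absolutely continuous probability measure, the law of $\theta$ agrees with the stationary law on the tail σ-field.

Two continuous processes whose laws agree on the tail σ-field can be coupled to coincide after an almost surely finite time [T, Chapter 4, Theorem 9.4]. Couple $\theta$ in this way with the angle process of $\eta$. After the coupling time, the two driving functions differ by a constant, by (1). The remaining parts of the two curves therefore correspond under a conformal map between the two remaining domains. These domains are neighborhoods of the terminal points, as required.

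**Step 2: chordal SLE.** Let $\beta\sim P$, and let $T$ be independent and uniform on $[1,2]$. By Lemma 5 and Step 1, the law of $\beta[0,T]$ is good. The equivalent curve $\sqrt{t_0/T}\,\beta[0,T]$ has the law of $\beta[0,t_0]$.

**Step 3: stopped SLE$_\kappa(\kappa+2)$.** By Step 1, $Q_{0\to1}$ is good. By Theorem 1, so is $\nu_\kappa$. Hence the laws of stopped SLE$_\kappa(\kappa+2)$ and of $\eta[-\infty,0]$ are good.

**Step 4: the remaining cases.** For a driving function $\xi$ on $[0,\varepsilon]$ with $\xi_0=0$, let $\Gamma(\xi)$ be its radial trace. Let $A_\varepsilon$ be the event that some point of $\mathbb T$ is not swallowed by time $\varepsilon$. Let $\mathcal W_\varepsilon$ be the law of $\sqrt\kappa B$ on $[0,\varepsilon]$. Let $\mathcal W^\rho_\varepsilon$ be the law of the increment $(\lambda_{t-\varepsilon}-\lambda_{-\varepsilon})_{0\le t\le\varepsilon}$ of the stationary solution of (1).

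By Girsanov's theorem and (A), the law of this increment given $\theta_{-\varepsilon}=x$ is equivalent to $\mathcal W_\varepsilon$ restricted to the event that $e^{-2ix}$ is not swallowed. The set of unswallowed points is open, and $\theta_{-\varepsilon}$ has a positive density. Therefore
$$\mathcal W_\varepsilon^\rho\ \text{ is equivalent to }\ \mathcal W_\varepsilon|_{A_\varepsilon}\qquad\text{for every }\rho\ge\kappa/2-2.\tag{11}$$

Take ρ=κ+2. By (9), the trace $\Gamma(\xi)$ of the increment ends in the open disc, so $\Gamma(\xi)\simeq\eta[-\infty,0]$. By Step 3 and (11), the image of $\mathcal W_\varepsilon|_{A_\varepsilon}$ under $\Gamma$ is good, and it is carried by curves ending in the open disc. Applying (11) for general ρ shows that stopped SLE$_\kappa(\rho)$ has a good law.

For radial SLE$_\kappa$, let $\xi^n$ be the increment of the driving function over $[t_0-1/n,t_0]$. On the event $\{\xi^n\in A_{1/n}\}$, we have $\beta\simeq\Gamma(\xi^n)$ almost surely. So the law of $\beta$ restricted to this event is good. By continuity of the driving function, $\xi^n$ does not swallow $-1$ when $n$ is large. These events therefore cover the probability space, and the law of $\beta$ is good. ∎

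## 6. Proof of Theorem 4

### 6.1 A distortion lemma

The next lemma plays the role of the estimates in [Z1, §6]. It applies to arbitrary curves, which need not be Loewner traces.

**Lemma 8.** Let $V$ be conformal near $0$, with $V(0)=0$ and $V'(0)=1$. Let $A'\subset A\subset\overline{B(0,\delta)}$ be ranges of nonconstant curves. For small $\delta$, the following hold with constants depending only on $V$.

(i) $\log\operatorname{cap}V(A)=\log\operatorname{cap}A+O(\delta)$.

(ii) On prime ends, $V$ takes harmonic measure from $\infty$ of $A$ to a measure with density $1+O(\sqrt\delta)$ with respect to that of $V(A)$.

(iii) $\displaystyle\log\frac{\operatorname{cap}V(A)}{\operatorname{cap}V(A')}=(1+O(\sqrt\delta))\log\frac{\operatorname{cap}A}{\operatorname{cap}A'}$.

*Proof.* For distinct $x,y\in\overline{B(0,\delta)}$,
$$\frac{V(x)-V(y)}{x-y}=1+O(\delta).\tag{12}$$
Since capacity equals transfinite diameter, this gives (i).

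Let $\mu_A$ be harmonic measure from $\infty$, and let
$$\mathcal G_A(z)=\int\log|z-x|\,\mu_A(dx)-\log\operatorname{cap}A$$
be the Green function with pole at $\infty$. It vanishes on the filled hull of $A$, and $V$ maps this hull onto the filled hull of $V(A)$.

On the circle $|z|=\sqrt\delta$ we have $\mathcal G_A\ge1$ and $\mathcal G_{V(A)}\circ V=\mathcal G_A+O(\sqrt\delta)$. The maximum principle then gives
$$\mathcal G_{V(A)}\circ V=(1+O(\sqrt\delta))\,\mathcal G_A\quad\text{on }B(0,\sqrt\delta).\tag{13}$$

Let $\Psi_A$ be the exterior Riemann map, so that $\log|\Psi_A|=\mathcal G_A$. The map $\Psi_{V(A)}\circ V\circ\Psi_A^{-1}$ extends across $\mathbb T$ by reflection. By (13), its derivative on $\mathbb T$ has modulus $1+O(\sqrt\delta)$. This is (ii).

Finally, evaluating the harmonic function $\mathcal G_{A'}-\mathcal G_A$ at $\infty$ gives
$$\log\frac{\operatorname{cap}A}{\operatorname{cap}A'}=\int\mathcal G_{A'}\,d\mu_A.$$
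Apply (13) to $A'$ and (ii) to $A$ to obtain (iii). ∎

### 6.2 The observables are defined

The initial point of $\beta^{(r)}$ lies on the outer boundary of $\beta^{(r)}$. Otherwise we could delete a short initial piece without changing the outer boundary, and hence without changing the capacity. This would contradict minimality.

In the chordal case, Lemma 6(a) shows that the terminal point $b$ also lies on the outer boundary, and that it is visited only once. Thus $K(\beta^{(r)})\setminus\{b\}$ is connected. If $b$ had two preimages, the images of the two corresponding radii would form a Jordan curve separating this set. So $b$ has exactly one preimage, and $\operatorname{sh}\beta^{(r)}$ and $\omega(\beta^{(r)})$ are defined.

These properties of short terminal segments are preserved by $\simeq$. By Theorem 3 they hold, for all large $r$, for $\eta$ and for the other choices of $\beta$. By scale invariance they hold for $\eta^{(r)}$ for all $r$.

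### 6.3 Proof of (a)

Couple $\beta$ and $\eta$ as in Theorem 3, and let $V$ map a terminal segment of $\eta$ onto one of $\beta$. Apply Lemma 8 to $(V-V(0))/V'(0)$, using $\operatorname{diam}\eta^{(r)}\le4e^{-r}$.

By (iii), the capacities of the terminal segments of the two curves are constant on the same time intervals. Hence, for large $r$, we have $V(\eta^{(r)})=\beta^{(\ell(r))}$, where $\ell$ is locally bi-Lipschitz and
$$\ell(r)=r-\log|V'(0)|+O(e^{-r}),\qquad\ell'(r)=1+O(e^{-r/2})\ \text{ a.e.}$$
By (ii) and (12), the values of $\omega$ and the shapes of these two segments differ by $O(e^{-r/2})$.

All these errors are integrable in $r$. So, for every bounded Lipschitz function $\Phi$, almost surely
$$\sup_{L\ge r_0}\Big|\int_{r_0}^L\Phi\big(\operatorname{sh}\beta^{(r)},\omega(\beta^{(r)})\big)dr-\int_0^L\Phi\big(\operatorname{sh}\eta^{(r)},\omega(\eta^{(r)})\big)dr\Big|<\infty.\tag{14}$$

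The process $\theta$ determines $\eta$ up to rotation, and dilating $\eta$ by $e^r$ shifts $\theta$ by $r$. Thus $(\operatorname{sh}\eta^{(r)},\omega(\eta^{(r)}))$ is a fixed measurable function of $\theta_{r+\cdot}$. By (A), this process is stationary and ergodic.

Apply Birkhoff's theorem and (14) to a countable convergence-determining family of bounded Lipschitz functions. This proves (a). ∎

### 6.4 Proof of (b) and (c)

Let κ≤8. By (D1), $\overleftarrow\eta$ has law $Q_{0\to\infty}$. The segment $\eta^{(r)}$ is the reversal of its initial segment of capacity $e^{-r}$. Hence $\Pi_\kappa$ is the image of $\nu_\kappa$ under $\sigma\mapsto1-\overleftarrow\sigma$. By Section 4, this image is $\nu_\kappa$.

Let $\hat\theta$ be the angle process of $\overleftarrow\eta$. By (9) and Fubini's theorem, $\pi\omega(\eta^{(r)})=\hat\theta_{-r}$ for almost every $r$, up to a fixed choice of orientation $\hat\theta\leftrightarrow\pi-\hat\theta$. The stationary diffusion is invariant under this reflection and under time reversal. So $\pi\omega(\eta^{(r)})$ agrees for almost every $r$ with a stationary diffusion $\vartheta_r$ with invariant density $m$ and generator
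$$\mathcal Lu=\frac\kappa8u''+\frac{\kappa+4}4\cot(x)\,u'=\frac\kappa{8m}(mu')'.$$
This proves (b).

For (c), define $u$ by
$$u'(x)=-\frac8{\kappa\,m(x)}\int_0^xfm.$$
Since $\int_0^\pi fm=0$, the function $u'$ is bounded near both endpoints. Also $u\in C^2(0,\pi)$ and $\mathcal Lu=-f$. Itô's formula gives
$$\int_0^Lf(\vartheta_r)\,dr=u(\vartheta_0)-u(\vartheta_L)+\frac{\sqrt\kappa}2\int_0^Lu'(\vartheta_r)\,dB_r.$$

By ergodicity, the quadratic variation of the last term, divided by $L$, tends almost surely to $\frac\kappa4\int(u')^2m=v_f>0$. Writing this martingale as a time-changed Brownian motion gives the central limit theorem and the law of the iterated logarithm. Since $u$ is bounded, (14) transfers both statements to $X_L$. ∎

## 7. Completion of Theorem 2(a)

Suppose that stopped SLE$_\kappa(\rho)$, denoted $\gamma$, is reversible for some ρ≥κ/2−2. By reversibility and scaling, $\operatorname{sh}\gamma^{(r)}$ has the law of $\operatorname{sh}\overleftarrow\gamma$ for every $r\ge0$. Taking expectations in Theorem 4(a) shows that this law is $\Pi_\kappa$, the law of $\operatorname{sh}\eta^{(0)}$.

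The curves $\overleftarrow\gamma$ and $\eta^{(0)}$ both end at $0$, have capacity $1$, and have rotation invariant laws. They therefore have the same law. Dilating by $e^n$ and letting $n\to\infty$ gives
$$\overleftarrow\eta\sim Q^\rho_{0\to\infty}.\tag{15}$$

Suppose κ>8. By (15) and (E), the conditional law of $\overleftarrow\eta$ given its range is SLE$_\kappa(\kappa/2-4;\kappa/2-4)$. But (E) applied to $\eta$, together with (D3), shows that it is ordinary SLE$_\kappa$. This is a contradiction, so κ≤8.

Now (D1) and (15) give $Q^\rho_{0\to\infty}=Q^{\kappa+2}_{0\to\infty}$. By Lemma 6(b), the curve determines its angle process. By (A), the law of the angle determines ρ. Hence ρ=κ+2. ∎
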